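\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_{\Omega}}

\title{Landesman--Lazer Conditions for Quasilinear Elliptic Systems:\\
a Mountain Pass across a Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Landesman--Lazer theorem for $(p,q)$-Laplacian
systems at resonance with the first de Th\'elin eigenvalue $\lambda_1$, due to
Arcoya, Borgia and Cingolani and presented in Borgia's thesis. The known proof
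needs the isolation of $\lambda_1$ and a second variational eigenvalue. We use
neither: the Euler functional is coercive on the hyperplane $\into u=0$, and the
Mountain Pass Theorem applies. The argument also weakens the hypotheses. For
$p\neq q$, a solution exists whenever one integral of the forcing term avoids
two values. In a separate section we give short proofs of the thesis's theorems
at critical growth: the local $(S)_+$-condition, which yields the
Poincar\'e--Hopf formula, and the uniform $L^\infty$-estimate.
\end{abstract}

\section*{Notation}

\begin{itemize}
\item $\Omega\subset\R^N$ is a smooth, bounded, connected open set, and
$1<p,q<N$. We write $r'=r/(r-1)$ and $r^*=Nr/(N-r)$. The norm of $L^r(\Omega)$
is $\|\cdot\|_r$, and $dx$ is omitted.
\item $X=W_0^{1,p}(\Omega)\times W_0^{1,q}(\Omega)$ carries the norm
$\|z\|=\|\nabla u\|_p+\|\nabla v\|_q$, where $z=(u,v)$. It embeds compactly in
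$Y=L^p(\Omega)\times L^q(\Omega)$.
\item For $\theta>0$ we put $\theta\star z=(\theta^{1/p}u,\theta^{1/q}v)$. We
also put $\hat z=(u/p,v/q)$ and $m=\min\{p,q\}$.
\item The letters $\sigma,\tau$ denote signs $\pm$, identified with $\pm1$.
\end{itemize}

\section*{Introduction}

Systems driven by the $p$-Laplacian
$\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ occur in models of
non-Newtonian flow and nonlinear elasticity. When the reaction term resonates
with an eigenvalue, solvability depends on the terms of lower order. Landesman
and Lazer \cite{LL} found sufficient conditions on these terms for semilinear
equations, and Arcoya and Orsina \cite{AO} treated the $p$-Laplacian
variationally. We consider the system
\begin{equation}\label{system}
\begin{cases}
-\Delta_pu=\lambda_1|u|^{\alpha-1}u\,|v|^{\beta+1}
 +\frac1{\alpha+1}\,[F_s(x,u,v)-h_1(x)] &\text{in }\Omega,\\[1mm]
-\Delta_qv=\lambda_1|u|^{\alpha+1}|v|^{\beta-1}v
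 +\frac1{\beta+1}\,[F_t(x,u,v)-h_2(x)] &\text{in }\Omega,\\[1mm]
u=v=0&\text{on }\partial\Omega,
\end{cases}\tag{I.1}
\end{equation}
where $\lambda_1$ is the first eigenvalue of de Th\'elin \cite{DT}.
Landesman--Lazer conditions for systems with a different resonant coupling were
studied in \cite{KM,Ou}. For \eqref{system} they were obtained by Arcoya, Borgia
and Cingolani \cite{ABC}, and their theorem is the main result on this problem
in Borgia's thesis \cite[Theorem 4.1.3]{B}.

The difficult case is the noncoercive one. The scalar proof in \cite{AO} splits
the space into the first eigenspace and a complement. For \eqref{system} the
first eigenfunctions form four curves, not a subspace, and so \cite{ABC,B} take
a longer route. They prove that $\lambda_1$ is isolated, by $C^{1,\eta}$
regularity and Picone's identity. They show that a minimax value $\lambda_2$ is
an eigenvalue, by Bonnet's deformation lemma on $C^1$ manifolds and a coupled
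Palais--Smale condition. These facts give $\lambda_2>\lambda_1$, and a linking
argument with odd loops completes the proof.

All of these steps can be dropped. The hyperplane of the scalar proof does not
have to be a complement of the eigenfunctions. It only has to miss the four
curves and separate two of them, and $\{\into u=0\}$ does so. A single lemma on
unbounded sequences then gives the Palais--Smale condition, the coercive case
and the mountain pass geometry. The rescaling in that lemma, and the identity
used to bound Palais--Smale sequences, are taken from \cite{ABC}, which follows
\cite{AO}. Since only two of the four curves have to descend, we also obtain
solutions in cases not covered by \cite{ABC,B}.

The thesis \cite{B} collects results from several papers. Besides Theorem 4.1.3
we reprove the main theorems of its Chapters 1 and 2. We do not treat the
Amann--Zehnder results of Chapter 3, the Onofri inequality of Chapter 5, or the
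spectral results that our argument bypasses.

\medskip
Section \ref{sec:main} states the main result. Section \ref{sec:simple} proves
de Th\'elin's description of the first eigenfunctions, so that nothing is
borrowed from \cite{B}. Sections \ref{sec:PS} and \ref{sec:geom} contain the
proof of the main result. Section \ref{sec:crit}, which is independent of the
others, deals with critical growth.

\section{Assumptions and main result}\label{sec:main}

Let $\alpha,\beta>0$ satisfy $\frac{\alpha+1}p+\frac{\beta+1}q=1$, and set
\[
\Phi(z)=\frac{\alpha+1}p\into|\nabla u|^p+\frac{\beta+1}q\into|\nabla v|^q,
\qquad
\Psi(z)=\into|u|^{\alpha+1}|v|^{\beta+1},
\qquad
\lambda_1=\inf_{\Psi=1}\Phi .
\]
Then $\Phi\in C^1(X)$ and $\Psi\in C^1(Y)$, and
\begin{equation}\label{homog}
\Phi(\theta\star z)=\theta\Phi(z),\quad
\Psi(\theta\star z)=\theta\Psi(z),\quad
\langle\Phi'(z),\hat z\rangle=\Phi(z),\quad
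\langle\Psi'(z),\hat z\rangle=\Psi(z).
\end{equation}
We denote by $(\varphi_1,\psi_1)$ the unique pair of positive functions at which
$\Phi=\lambda_1\Psi=1$ (see Proposition \ref{simple}).

Let $h_1\in L^{p'}(\Omega)$ and $h_2\in L^{q'}(\Omega)$. Let $F(x,s,t)$ be
measurable in $x$ and of class $C^1$ in $(s,t)$ for a.e.\ $x$, and assume:
\begin{itemize}
\item[\textbf{(F1)}] $F(\cdot,0,0)\in L^1(\Omega)$, and $|F_s|,|F_t|\le M$ for
some constant $M$;
\item[\textbf{(F2)}] for a.e.\ $x$ and all $\sigma,\tau$, the functions
$F_s(x,s,t)$ and $F_t(x,s,t)$ have limits $F_s^{\sigma\tau}(x)$ and
$F_t^{\sigma\tau}(x)$ as $(s,t)\to(\sigma\infty,\tau\infty)$.
\end{itemize}
These are the assumptions of \cite{B}. (Some subscripts are misprinted in the
display of (F2) there; we state the version used in its proofs.) Define
\[
P_{\sigma\tau}=\sigma\into(F_s^{\sigma\tau}-h_1)\varphi_1,\quad
Q_{\sigma\tau}=\tau\into(F_t^{\sigma\tau}-h_2)\psi_1,\quad
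L_{\sigma\tau}=
\begin{cases}
P_{\sigma\tau}&\text{if }p<q,\\
P_{\sigma\tau}+Q_{\sigma\tau}&\text{if }p=q,\\
Q_{\sigma\tau}&\text{if }p>q.
\end{cases}
\]

\begin{theorem}\label{main}
Assume \textup{(F1)} and \textup{(F2)}, and suppose that the four numbers
$L_{\sigma\tau}$ are nonzero. If all of them are negative, or if at least two of
them are positive, then \eqref{system} has a weak solution in $X$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.1.3]{B}. In each of the cases $p<q$,
$p=q$ and $p>q$, that theorem assumes one of two sets of four inequalities. The
first set says that every $L_{\sigma\tau}$ is negative, and the second that
every $L_{\sigma\tau}$ is positive. For instance, when $p<q$ the first set is
\[
\into F_s^{++}\varphi_1<\into h_1\varphi_1<\into F_s^{--}\varphi_1,
\qquad
\into F_s^{+-}\varphi_1<\into h_1\varphi_1<\into F_s^{-+}\varphi_1 .
\]
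The eigenfunction used in \cite{B} is $\frac12\star(\varphi_1,\psi_1)$, which
only multiplies each $L_{\sigma\tau}$ by $2^{-1/m}$.
\end{remark}

When $p\ne q$ no inequalities are needed at all. We state this for $p<q$; the
case $p>q$ is symmetric.

\begin{corollary}\label{cor}
Assume \textup{(F1)}, \textup{(F2)} and $p<q$. Then \eqref{system} has a weak
solution whenever
\[
\into h_1\varphi_1\notin
\Bigl\{\into F_s^{++}\varphi_1,\ \into F_s^{--}\varphi_1\Bigr\}.
\]
\end{corollary}

Apart from basic Sobolev space theory, the proofs use two classical results.
\begin{itemize}
\item \emph{Strong minimum principle} (a consequence of the weak Harnack
inequality, \cite[Chapter 3]{HKM}). If $0\le w\in W^{1,r}(\Omega)$, $r>1$,
$w\not\equiv0$ and $-\Delta_rw\ge0$ weakly, then $w$ has a positive essential
infimum on every ball $B\Subset\Omega$.
\item \emph{Mountain Pass Theorem} \cite{AR,W}. Let $J\in C^1(X)$ satisfy (PS):
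every sequence with $J(z_n)$ bounded and $J'(z_n)\to0$ has a convergent
subsequence. Let $c=\inf_\gamma\max_\gamma J$, where $\gamma$ ranges over the
paths from $e_0$ to $e_1$. If $c>\max\{J(e_0),J(e_1)\}$, then $c$ is a critical
value of $J$.
\end{itemize}

\section{Simplicity of $\lambda_1$}\label{sec:simple}

The following result is due to de Th\'elin \cite{DT}. We prove it by the
convexity argument of D\'iaz and Sa\'a \cite{DS}, in the form given by Belloni
and Kawohl \cite{BK}.

\begin{proposition}\label{simple}
We have $\lambda_1>0$ and $\Phi\ge\lambda_1\Psi$ on $X$. The set
$\mathcal E=\{z\in X:\Phi(z)=\lambda_1\Psi(z)=1\}$ consists of four points
$e_{\sigma\tau}=(\sigma\varphi_1,\tau\psi_1)$, where $\varphi_1,\psi_1>0$ a.e.
\end{proposition}

\begin{proof}
Since $X$ embeds compactly in $Y$, the functional $\Psi$ attains a positive
maximum on $\{\Phi\le1\}$. By \eqref{homog} this maximum is $1/\lambda_1$, the
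set of maximum points is $\mathcal E$, and $\Phi\ge\lambda_1\Psi$. Each
$(u,v)\in\mathcal E$ minimizes $\Phi-\lambda_1\Psi$, and therefore solves
\[
-\Delta_pu=\lambda_1|u|^{\alpha-1}u\,|v|^{\beta+1},\qquad
-\Delta_qv=\lambda_1|u|^{\alpha+1}|v|^{\beta-1}v .
\]
Testing with $u$ and $v$ gives $\|\nabla u\|_p=\|\nabla v\|_q=1$. Also
$(|u|,|v|)\in\mathcal E$, so on each ball $B\Subset\Omega$ the minimum principle
gives $|u|\ge\varepsilon$ for some $\varepsilon>0$. The truncation of $u$ at
$\pm\varepsilon$ then has zero gradient on $B$, and is constant there. Thus $u$
has one sign on each such ball, hence on $\Omega$. The same holds for $v$.

As $\mathcal E$ is invariant under sign changes of either component, it remains
to show that two positive pairs $(u_0,v_0),(u_1,v_1)\in\mathcal E$ coincide.
Define $z=(u,v)\in X$ by $u^p=\frac12(u_0^p+u_1^p)$ and
$v^q=\frac12(v_0^q+v_1^q)$. Then
\[
\frac{\nabla u}{u}=\frac{u_0^p}{2u^p}\,\frac{\nabla u_0}{u_0}
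+\frac{u_1^p}{2u^p}\,\frac{\nabla u_1}{u_1}
\]
is a convex combination. Hence
$|\nabla u|^p\le\frac12(|\nabla u_0|^p+|\nabla u_1|^p)$, with equality only
where $\nabla\log u_0=\nabla\log u_1$. With the analogous inequality for $v$ we
get $\Phi(z)\le1$. The concavity of
$(s,t)\mapsto s^{(\alpha+1)/p}\,t^{(\beta+1)/q}$ gives $\lambda_1\Psi(z)\ge1$.
Since $\Phi\ge\lambda_1\Psi$, equality holds throughout. So $u_0/u_1$ and
$v_0/v_1$ are constant, and both constants are $1$ because the gradients have
norm $1$.
\end{proof}

\section{Palais--Smale condition of $J$}\label{sec:PS}

The weak solutions of \eqref{system} are the critical points of
\[
J=\Phi-\lambda_1\Psi-K,\qquad K(z)=\into\bigl(F(x,u,v)-h_1u-h_2v\bigr).
\]
By (F1), $K$ is of class $C^1$ on $Y$ and has bounded derivative. Thus
$J\in C^1(X)$ is bounded on bounded sets and sequentially weakly lower
semicontinuous. Moreover $J\ge-K$, by Proposition \ref{simple}.

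\begin{lemma}\label{key}
Let $z_n=(u_n,v_n)\in X$ satisfy $\theta_n:=\Phi(z_n)\to\infty$ and
$\limsup_nJ(z_n)/\theta_n\le0$. Then there are signs $\sigma,\tau$ such that,
along a subsequence,
\[
\theta_n^{-1}\star z_n\to e_{\sigma\tau}\ \text{ in }Y,\qquad
\frac{K(z_n)}{\theta_n^{1/m}}\to L_{\sigma\tau},\qquad
\frac{\langle K'(z_n),\hat z_n\rangle}{\theta_n^{1/m}}\to\frac{L_{\sigma\tau}}m .
\]
\end{lemma}

\begin{proof}
Put $\bar z_n=(\bar u_n,\bar v_n)=\theta_n^{-1}\star z_n$, so that
$\Phi(\bar z_n)=1$. Along a subsequence, $\bar z_n\to\bar z$ weakly in $X$,
strongly in $Y$ and a.e. Since $\|z_n\|=O(\theta_n^{1/m})$ and $m>1$, we have
$K(z_n)=o(\theta_n)$. Hence $J(z_n)/\theta_n\to1-\lambda_1\Psi(\bar z)$, and
\[
\Phi(\bar z)\le1\le\lambda_1\Psi(\bar z)\le\Phi(\bar z).
\]
By Proposition \ref{simple}, $\bar z=e_{\sigma\tau}$ for some $\sigma,\tau$.

In particular $u_n\to\sigma\infty$ and $v_n\to\tau\infty$ a.e. For each
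$\rho\in(0,1]$, (F1), (F2) and dominated convergence give
$F_s(x,\rho z_n)\to F_s^{\sigma\tau}$ in $L^{p'}$ and
$F_t(x,\rho z_n)\to F_t^{\sigma\tau}$ in $L^{q'}$. Therefore
\[
P_n(\rho):=\into(F_s(x,\rho z_n)-h_1)\bar u_n\to P_{\sigma\tau},\qquad
Q_n(\rho):=\into(F_t(x,\rho z_n)-h_2)\bar v_n\to Q_{\sigma\tau},
\]
and both quantities are bounded uniformly in $n$ and $\rho$. The two remaining
limits follow from
\begin{align*}
K(z_n)&=K(0)+\theta_n^{1/p}\int_0^1P_n(\rho)\,d\rho
 +\theta_n^{1/q}\int_0^1Q_n(\rho)\,d\rho,\\
\langle K'(z_n),\hat z_n\rangle
 &=\tfrac1p\,\theta_n^{1/p}P_n(1)+\tfrac1q\,\theta_n^{1/q}Q_n(1).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{PS}
If no $L_{\sigma\tau}$ vanishes, then $J$ satisfies \textup{(PS)}.
\end{proposition}

\begin{proof}
Let $J(z_n)$ be bounded and $J'(z_n)\to0$. By \eqref{homog},
\[
J(z_n)-\langle J'(z_n),\hat z_n\rangle=\langle K'(z_n),\hat z_n\rangle-K(z_n).
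\]
Suppose that $\theta_n=\Phi(z_n)\to\infty$ along a subsequence. The left-hand
side is $o(\theta_n^{1/m})$, so Lemma \ref{key} gives
$(\frac1m-1)L_{\sigma\tau}=0$ for some $\sigma,\tau$, a contradiction.

Thus $\{z_n\}_n$ is bounded, and a subsequence converges to some $(u,v)$ weakly
in $X$ and strongly in $Y$. Since $\Psi,K\in C^1(Y)$, testing $J'(z_n)$ with
$(u_n-u,0)$ and using convexity we get
\[
\|\nabla u_n\|_p^p-\|\nabla u\|_p^p
\le p\into|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(u_n-u)\to0 .
\]
By uniform convexity, $u_n\to u$ in $W_0^{1,p}(\Omega)$. Likewise $v_n\to v$ in
$W_0^{1,q}(\Omega)$.
\end{proof}

\section{Geometry of $J$ and proof of the main result}\label{sec:geom}

\begin{proposition}\label{wall}
$J$ is coercive, and hence bounded below, on each of the hyperplanes
\[
H_1=\Bigl\{z\in X:\into u=0\Bigr\},\qquad H_2=\Bigl\{z\in X:\into v=0\Bigr\}.
\]
\end{proposition}

\begin{proof}
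Suppose that $z_n\in H_1$, $\|z_n\|\to\infty$ and $J(z_n)$ is bounded above. By
Lemma \ref{key}, along a subsequence,
$0=\into\theta_n^{-1/p}u_n\to\pm\into\varphi_1\ne0$, which is absurd. The proof
for $H_2$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that every $L_{\sigma\tau}$ is negative. If $J$ were bounded above
along a sequence with $\|z_n\|\to\infty$, Lemma \ref{key} would give
$J(z_n)\ge-K(z_n)\to+\infty$ along a subsequence. So $J$ is coercive. Being
weakly lower semicontinuous, it has a minimum point.

Suppose now that $L_{\sigma\tau}>0$ and $L_{\sigma'\tau'}>0$ with
$(\sigma,\tau)\ne(\sigma',\tau')$. The points $n\star e_{\sigma\tau}$ and
$n\star e_{\sigma'\tau'}$ lie on opposite sides of $H$, where $H=H_1$ if
$\sigma\neq\sigma'$ and $H=H_2$ otherwise. At these points $\Phi=n$ and
$J=-K=o(n)$, so Lemma \ref{key} applies. It shows that $J\to-\infty$ along a
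subsequence of each of the two sequences. By Proposition \ref{wall} we can
therefore choose $e_0,e_1$ on opposite sides of $H$ with
\[
\max\{J(e_0),J(e_1)\}<\inf_HJ .
\]
Every path from $e_0$ to $e_1$ meets $H$. By Proposition \ref{PS} and the
Mountain Pass Theorem, $J$ has a critical point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\sigma$, a point $x$ as in (F2), and $\varepsilon>0$. For $T$ large, the
derivative of
\[
s\mapsto F(x,\sigma s,T)-F(x,\sigma s,-T)
\]
stays within $\varepsilon$ of $\sigma(F_s^{\sigma+}(x)-F_s^{\sigma-}(x))$ on
$[T,\infty)$. The function itself is bounded by $2MT$, so
$|F_s^{\sigma+}(x)-F_s^{\sigma-}(x)|\le\varepsilon$. Hence
$F_s^{\sigma+}=F_s^{\sigma-}$ a.e., which gives $L_{+-}=L_{++}$ and
$L_{-+}=L_{--}$. These numbers are nonzero by hypothesis, and the number of
positive ones is $0$, $2$ or $4$. Theorem \ref{main} applies.
\end{proof}

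\section{Systems at critical growth}\label{sec:crit}

\subsection{Assumptions and results}

Consider the operator $\mathcal T:X\to X'$ given by
\[
\mathcal T(z)=\bigl(-\operatorname{div}A(\nabla u)-f(x,u,v),\;
-\operatorname{div}B(\nabla v)-g(x,u,v)\bigr),
\]
under the following assumptions.
\begin{itemize}
\item[\textbf{(A)}] $A,B:\R^N\to\R^N$ are continuous and strictly monotone. For
some $\nu,\Lambda>0$ and $\mu\geq0$,
\[
A(\xi)\cdot\xi\ge\nu|\xi|^p-\mu,\qquad|A(\xi)|\le\Lambda(1+|\xi|^{p-1}),
\]
and $B$ satisfies the same bounds with $q$ in place of $p$.
\item[\textbf{(H)}] $f,g$ are Carath\'eodory functions with
\[
|f|\le C_0\bigl(1+|s|^{p^*-1}+|t|^{q^*(1-1/p^*)}\bigr),\qquad
|g|\le C_0\bigl(1+|s|^{p^*(1-1/q^*)}+|t|^{q^*-1}\bigr).
\]
\end{itemize}
Recall that $\mathcal T$ is \emph{of class $(S)_+$} on a set $D$ if $z_n\in D$,
$z_n\rightharpoonup z$ and $\limsup_n\langle\mathcal T(z_n),z_n-z\rangle\le0$
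together imply $z_n\to z$.

\begin{theorem}\label{Splus}
There is $R=R(N,p,q,\nu,C_0)>0$ such that $\mathcal T$ is of class $(S)_+$ on
every closed ball of radius $R$ in $X$.
\end{theorem}

\begin{theorem}\label{Linfty}
For every $z_0\in X$ there are $R,C>0$, depending only on $z_0,N,p,q,\nu,\mu$
and $C_0$, such that $\|u\|_\infty,\|v\|_\infty\le C$ whenever $\mathcal T(z)=0$
and $\|z-z_0\|\le R$. In particular, every solution of $\mathcal T(z)=0$ is
bounded.
\end{theorem}

Cingolani and Degiovanni \cite[Theorem 1.1]{CD} proved the following abstract
result. Let $I$ be a $C^1$ functional on a reflexive Banach space, with $I'$
locally of class $(S)_+$, and let $\bar z$ be an isolated critical point. Then
the critical groups $C_*(I,\bar z)$ are of finite type, and the Browder degree
satisfies
\[
\deg(I',\mathcal V,0)=\sum_{j\ge0}(-1)^j\operatorname{rank}C_j(I,\bar z)
\]
for all small neighborhoods $\mathcal V$ of $\bar z$. So Theorem \ref{Splus}
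gives this Poincar\'e--Hopf formula whenever $\mathcal T=I'$. This deduction is
the one made in \cite[Theorem 1.1.3]{B}, and we do not change it.

\begin{remark}
Theorems \ref{Splus} and \ref{Linfty} contain \cite[Theorems 1.1.2 and
2.1.3]{B}. Put $G(\xi)=\frac1p[(a+|\xi|^2)^{p/2}-a^{p/2}]$ with $a\geq0$. In
\cite{B}, $A=\nabla\Psi_1$, where $\Psi_1\in C^1$ vanishes at $0$ with its
gradient, and $\Psi_1-\nu_1G$ and $C_1G-\Psi_1$ are convex. The field $B$ is
analogous. Then $\Psi_1$ is strictly convex and
\[
A(\xi)\cdot\xi\ge\nu_1(a+|\xi|^2)^{\frac{p-2}2}|\xi|^2\ge\nu_1(|\xi|^p-a^{p/2}).
\]
The upper bound in (A) follows from convexity and $0\le\Psi_1\le C_1G$. Theorem
1.1.2 concerns $\Psi_1=G$, for which $\nu=1$. In Theorem 2.1.3 the
nonlinearities depend on a parameter but $C_0$ does not, so our constants are
uniform in that parameter. The restrictions $\nu_1>1/p$ and $\nu_2>1/q$ of
\cite{B} are not needed.
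\end{remark}

In both proofs the coupling is controlled by the single function
$W(z)=\max\{|u|^{p^*},|v|^{q^*}\}$, through
\begin{equation}\label{W}
|u|\le W(z)^{1/p^*},\qquad|f(x,z)|\le C_0\bigl(1+2W(z)^{1-1/p^*}\bigr),
\end{equation}
and the same bounds for $v$, $g$ and $q^*$.

\subsection{$(S)_+$-condition}

The proof in \cite{B}, and its recent anisotropic extension \cite{B2}, truncate
$z_n$ and $z$ separately at a height that tends to infinity. We truncate
$z_n-z$ once, at height $1$. Truncating the difference is a device of Boccardo
and Murat \cite{BM}, and the last step below goes back to Leray and Lions
\cite{LeL}.

\begin{proof}[Proof of Theorem \ref{Splus}]
Let $z_n\rightharpoonup z$ in a closed ball of radius $R$, with
$\limsup_n\langle\mathcal T(z_n),z_n-z\rangle\le0$. Put $(w_n,y_n)=z_n-z$, which
has norm at most $2R$. It suffices to find a strongly convergent subsequence, so
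we may assume that $w_n,y_n\to0$ a.e. Below, $c$ denotes constants depending
only on $N,p,q,\nu,C_0$. Set
\[
D_n=(A(\nabla u_n)-A(\nabla u))\cdot\nabla w_n
+(B(\nabla v_n)-B(\nabla v))\cdot\nabla y_n\ge0,\qquad d_n=\into D_n .
\]
By (A) and Young's inequality,
$(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge\frac\nu2|\xi|^p-C(1+|\eta|^p)$ with
$C=C(p,\nu,\mu,\Lambda)$, and similarly for $B$. Hence there is
$\omega\in L^1(\Omega)$, independent of $n$, such that
\begin{equation}\label{pointwise}
|\nabla w_n|^p+|\nabla y_n|^q\le cD_n+\omega .
\end{equation}
Write $|w_n|=\min\{|w_n|,1\}+(|w_n|-1)^+$. The first term tends to $0$ in
$L^{p^*}$, and the measure of $\{|w_n|>1\}$ tends to $0$. The Sobolev inequality
for the second term and \eqref{pointwise} give
\begin{equation}\label{sob}
\|w_n\|_{p^*}^p\le c\int_{\{|w_n|>1\}}|\nabla w_n|^p+o(1)\le c\,d_n+o(1).
\end{equation}
Likewise $\|y_n\|_{q^*}^q\le c\,d_n+o(1)$.

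Next, \eqref{W} and $W(z_n)\le cW(z_n-z)+cW(z)$ imply
\[
|f(x,z_n)\,w_n|\le cW(z_n-z)+c\bigl(1+W(z)^{1-1/p^*}\bigr)|w_n| .
\]
The integral of the last term tends to $0$, because $|w_n|\rightharpoonup0$ in
$L^{p^*}$. The same argument applies to $g(x,z_n)y_n$. Also
$\into(A(\nabla u)\cdot\nabla w_n+B(\nabla v)\cdot\nabla y_n)\to0$. So the
hypothesis on $\mathcal T(z_n)$ and \eqref{sob} yield
\[
d_n\le c\bigl(\|w_n\|_{p^*}^{p^*}+\|y_n\|_{q^*}^{q^*}\bigr)+o(1)
\le c\bigl(R^{p^*-p}+R^{q^*-q}\bigr)d_n+o(1).
\]
Choose $R$ so that the last coefficient of $d_n$ is at most $\frac12$. Then
$d_n\to0$.

Along a subsequence, $D_n\to0$ a.e.\ and $D_n$ is dominated in $L^1$. At a.e.\
$x$ the sequence $(\nabla u_n(x),\nabla v_n(x))$ is bounded by
\eqref{pointwise}, and by strict monotonicity its only limit point is
$(\nabla u(x),\nabla v(x))$. Now \eqref{pointwise} and dominated convergence
give $z_n\to z$ in $X$.
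\end{proof}

\subsection{Uniform $L^\infty$-estimate}

The proof in \cite{B} first establishes integrability to every finite power and
then applies a generalized Stampacchia lemma. Marino and Winkert \cite{MW} treat
critical systems by Moser iteration. We apply De Giorgi's iteration once, to the
level sets of $W$. For a single equation at critical growth that method is
classical, see \cite{LU,HKWZ}.

\begin{proof}[Proof of Theorem \ref{Linfty}]
Let $\mathcal T(z)=0$ and $W=W(z)$. Now $c$ may also depend on $\mu$. For
$k\ge1$ set
\[
E(k)=\int_{\{W>k\}}W,\qquad U=(|u|-k^{1/p^*})^+,\qquad V=(|v|-k^{1/q^*})^+ .
\]
Test the first equation with $U\operatorname{sgn}u$. Where $U>0$ we have
$W>k\ge1$, so (A) and \eqref{W} give
$\nu\|\nabla U\|_p^p\le(\mu+3C_0)E(k)$. The same bound holds for
$\nu\|\nabla V\|_q^q$. Put $\kappa=\min\{p^*/p,\,q^*/q\}-1>0$ and
$\gamma=\max\{p^*,q^*\}$. If $E(k)\le1$, the Sobolev inequality gives
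\[
\into\bigl(U^{p^*}+V^{q^*}\bigr)\le cE(k)^{1+\kappa}.
\]
Let $h>k$. Where $W=|u|^{p^*}>h$ we have
$U\ge(1-(k/h)^{1/p^*})|u|\ge\frac{h-k}{\gamma h}|u|$, and similarly where
$W=|v|^{q^*}>h$. Therefore
\[
E(h)\le c\Bigl(\frac h{h-k}\Bigr)^{\gamma}E(k)^{1+\kappa}.
\]
So if $E(k)\le1$, the numbers $E_j=E((2-2^{-j})k)$ satisfy
$E_{j+1}\le c_12^{\gamma j}E_j^{1+\kappa}$ with
$c_1=c_1(N,p,q,\nu,\mu,C_0)\geq1$. Let
$\varepsilon=(c_12^{\gamma/\kappa})^{-1/\kappa}<1$. If $E(k)\le\varepsilon$,
induction gives $E_j\le\varepsilon\,2^{-\gamma j/\kappa}$. Then $E(2k)=0$, that
is, $W\le2k$ a.e.

Finally, $E(k)\le\into(2W(z)-k)^+$, and this integral is continuous in $z\in X$.
Choose $k\geq1$ so that it is less than $\varepsilon$ at $z_0$, and then $R$ so
that this remains true for $\|z-z_0\|\le R$. Every solution in this ball
satisfies $\|u\|_\infty\le(2k)^{1/p^*}$ and $\|v\|_\infty\le(2k)^{1/q^*}$.
\end{proof}

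\noindent\textbf{Mathematics Subject Classification:} 35B34, 35B45, 35J50, 35J92,
58E05.

\smallskip
\noindent\textbf{Key words:} quasilinear elliptic systems, Landesman--Lazer
conditions, Mountain Pass Theorem, critical growth, $(S)_+$-condition,
$L^\infty$-estimates.

\end{document}
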